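# Necessary and sufficient conditions for the onset of higher order two-mode entanglement in Raman processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of entanglement in all six pairs of pump, Stokes, phonon and anti-Stokes modes is classified for the fully quantum Raman Hamiltonian. The classification concerns the exact state and covers all nonzero couplings, all detunings and every coherent input with a nonzero pump. Any seed entangles at least five pairs at short times, and the sixth obeys a sharp threshold. At and above the threshold, its negativity exceeds a power of time. Below it, the negativity vanishes faster than every power, and every partial transposition criterion of fixed order fails. A single seed can produce entanglement that higher order moments detect although the covariance matrix is that of a separable state. In the spontaneous process the pump is separable from each other mode at all times, whereas a Stokes seed alone entangles it with the Stokes mode at every nonzero time.

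## I. Introduction

Raman scattering produces the correlated photons and phonons used in quantum memories and repeaters. Entanglement in such systems is usually certified by moment inequalities that follow from partial transposition [1]. The criteria of Simon [2] and of Hillery and Zubairy (HZ) [3] are examples, and both belong to the hierarchy of Shchukin and Vogel [4]. Each inequality is only sufficient, so its failure leaves the question open.

For the Raman process with a quantized pump, the analytic results rest on solutions of second order in the couplings. Sen et al. [5] found four entangled pairs at selected parameters. Giri, Sen, Pathak and Jana [6] added the pump–Stokes pair by using higher order HZ criteria. They saw no phonon–anti-Stokes entanglement at the orders examined, and no higher order two-mode entanglement in the spontaneous process. Pathak, Křepelka and Peřina [7], and later Thapliyal and Peřina [8], used a Gaussian characteristic function. They found Stokes–phonon entanglement, and pump–phonon entanglement when the anti-Stokes mode is seeded. Both papers state that their approximation cannot decide the other pairs.

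Stokes–anti-Stokes entanglement is known beyond short times for a classical pump [9,10], but that model excludes the pairs containing the pump. Resummed moments for a quantized pump have recently been obtained in the three-mode model, which has no anti-Stokes coupling [11].

Here we decide, for every pair and every pumped coherent input, whether any criterion of finite order in the hierarchy detects entanglement at short times. The cases governed by second order terms can be extracted from the formulas of [6–8]. For example, the phonon–anti-Stokes expression of [6] becomes negative at orders near $10^6$ for the parameters used there. To our knowledge, the remaining cases and the necessity of the thresholds are new. Some of the entanglement found is invisible to second moments, a phenomenon known from three-photon down-conversion [12].

Section II describes the model and its short time solutions. Section III states and proves the classification and gives its consequences for three and four modes. Section IV concludes, and the Appendix treats the borderline parameters.

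## II. Model Hamiltonian

With $\hbar=1$, the Hamiltonian is [5–8]

$$H=\sum_{j=a,b,c,d}\omega_jn_j+g(ab^\dagger c^\dagger+\text{h.c.})+\chi(acd^\dagger+\text{h.c.}).\tag{1}$$

Here $a,b,c,d$ are the pump, Stokes, phonon and anti-Stokes modes, $n_j=j^\dagger j$, and $g,\chi>0$. We write $\Omega^2=g^2+\chi^2$. The detunings $\Delta_1=\omega_b+\omega_c-\omega_a$ and $\Delta_2=\omega_a+\omega_c-\omega_d$ are arbitrary.

The quantities $N=n_a+n_b+n_d$ and $M=n_c+n_d-n_b$ are conserved. The combination $2N+M$ has finite dimensional eigenspaces and is comparable to the total number of quanta. Hence the evolution preserves the space of vectors with rapidly decreasing Fock amplitudes and is infinitely differentiable on it. Taylor's formula with remainder thus holds for the exact state, even after any polynomial in the mode operators is applied. We never assume that the Taylor series converges.

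In the interaction picture, with the phases of $b$ and $d$ shifted by $\pi/2$,

$$\partial_t\psi=(g_tab^\dagger c^\dagger+\chi_tacd^\dagger-\text{h.c.})\psi,\qquad g_t=ge^{i\Delta_1t},\quad\chi_t=\chi e^{-i\Delta_2t}.\tag{2}$$

The initial state is the coherent state $|\alpha,\beta,\gamma,\delta\rangle$ with $\alpha\neq0$. The process is *spontaneous* if $\beta=\gamma=\delta=0$, and *seeded* otherwise.

Displacements do not change entanglement, and $\varphi$ will denote a displaced version of $\psi$. In the *mean-field frame* we displace all modes along the solution of the classical equations and discard a global phase. Then $\varphi(0)=|0\rangle$. The generator consists of the cubic terms of (2) and of quadratic terms with smooth coefficients, which at $t=0$ are

$$g(\alpha b^\dagger c^\dagger-\beta a^\dagger c-\gamma a^\dagger b)+\chi(\alpha cd^\dagger+\gamma ad^\dagger-\delta a^\dagger c^\dagger)-\text{h.c.}\tag{3}$$

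In agreement with the noise coefficients of [7], this gives

$$\begin{aligned}\varphi={}&|0\rangle+t(g\alpha b^\dagger-\chi\delta a^\dagger)c^\dagger|0\rangle\\&+\tfrac{t^2}{2}\left(g\chi\alpha^2b^\dagger d^\dagger-g^2\alpha\beta a^\dagger b^\dagger-\chi^2\alpha\delta a^\dagger d^\dagger-\chi^2\gamma\delta c^\dagger d^\dagger+\cdots\right)|0\rangle+O(t^3),\end{aligned}\tag{4}$$

where the dots denote other Fock states.

To control moments of every order, we give each mode an integer weight $\nu_j\ge0$. Expand the generator in terms of the form $t^r\times$monomial. If the monomial raises $\sum\nu_jn_j$ by $\nu$, call $r+1-\nu$ the *excess* of the term. Suppose that no excess is negative and that the modes of positive weight start in vacuum.

In the Dyson expansion, a component of weight $k$ at order $t^n$ comes from products of terms with total excess $n-k$. In the Bargmann representation, $j^\dagger\to z_j$ and $j\to\partial_j$, the state therefore satisfies

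$$\Phi(z_jt^{-\nu_j};t)=\Phi_0+t\Phi_1+t^2\Phi_2+O(t^3).\tag{5}$$

This holds coefficient by coefficient in the variables of positive weight. Here $\Phi_0$ is the solution at time 1 generated by the part $\mathcal M_0$ of excess zero, and $\Phi_e$ collects the Dyson terms of total excess $e$. We omit constant normalizations. Four choices of $(\nu_a,\nu_b,\nu_c,\nu_d)$ are needed, and in each the excesses are read off from (2) and (3).

**(i) Mean-field frame, weights $(1,1,0,1)$.** Put $X=g\alpha z_b-\chi\delta z_a$ and $Y=\chi\alpha z_d-g\beta z_a$. Then

$$\mathcal M_0=Xz_c+Y\partial_c,\qquad\ln\Phi_0=Xz_c+\tfrac12XY.\tag{6}$$

**(ii) $\delta=0$, mean-field frame, weights $(1,0,1,2)$.** The classical anti-Stokes amplitude is $\chi\alpha\gamma t+O(t^2)$, so

$$\mathcal M_0=g\alpha b^\dagger c^\dagger-g\gamma a^\dagger b-\chi^2\alpha\gamma t\,a^\dagger c^\dagger+\chi\alpha cd^\dagger+\chi\gamma ad^\dagger .$$

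Successive integration gives

$$\begin{aligned}\ln\Phi_0={}&z_b(g\alpha z_c+\tfrac12g\chi\alpha^2z_d)-\tfrac12\Omega^2\alpha\gamma z_az_c\\&-\tfrac16\chi(2g^2+\chi^2)\alpha^2\gamma z_az_d-\tfrac16\chi\Omega^2\alpha\gamma^2z_cz_d+\text{const}\cdot z_d^2.\end{aligned}\tag{7}$$

**(iii) $\gamma=0$, $\delta\ne0$, weights $(0,0,1,2)$.** We displace only $d$, by the constant $\delta$. Then $\mathcal M_0=(gab^\dagger-\chi\delta a^\dagger)c^\dagger+\chi acd^\dagger$. The logarithm $W$ of the solution obeys

$$\partial_tW=gz_bz_cW_a-\chi\delta z_az_c+\chi z_d(W_{ac}+W_aW_c),\qquad W(0)=\alpha z_a+\beta z_b,$$

where subscripts on $W$ denote derivatives. Put $\theta=\chi\delta z_c$ and $\kappa=g/(\chi\delta)$. Integration to first order in $z_d$ gives

$$\begin{gathered}\ln\Phi_0=(z_a,z_b)\cdot(\mathbf F+\chi^2\delta z_d\,v\mathbf F')-\tfrac12\chi^2\delta z_d+O(z_d^2),\\\mathbf F(\theta)=\left(\alpha-\theta,\ \beta+\kappa(\alpha\theta-\tfrac12\theta^2)\right),\qquad v(\theta)=\tfrac12\alpha-\tfrac13\theta.\end{gathered}\tag{8}$$

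**(iv) $\delta=0$ and $\beta\gamma=0$.** We displace only $a$, by the constant $\alpha$. The weights are $(2,0,1,2)$ if $\gamma=0$, and $(2,1,0,1)$ otherwise. The generator is

$$(\alpha+a)(g_tb^\dagger c^\dagger+\chi_tcd^\dagger)-(\bar\alpha+a^\dagger)(\bar g_tbc+\bar\chi_tc^\dagger d).\tag{9}$$

The terms containing $a$ or $\bar\alpha$ have excess at least 2. Without them $u=z_a$ is a parameter, and substitution verifies the solution

$$q^{-1}\exp\left[z_b(\beta+p_cz_c+p_dz_d)/q+\gamma(r_cz_c+r_dz_d)\right],\tag{10}$$

$$\begin{gathered}\dot q=\bar g_tup_c,\qquad\dot p_c=g_t\alpha q-\bar\chi_tup_d,\qquad\dot p_d=\chi_t\alpha p_c,\\\dot r_c=-u(\bar g_tp_cr_c/q+\bar\chi_tr_d),\qquad\dot r_d=(\chi_t\alpha-\bar g_tup_d/q)r_c.\end{gathered}\tag{11}$$

Initially $q=r_c=1$ and $p_c=p_d=r_d=0$. The function $\Phi_0$ is (10) at time 1 and zero detuning. To first order in $u$,

$$\begin{gathered}q=1+\tfrac12g^2\alpha u,\qquad r_c=1-\tfrac12\Omega^2\alpha u,\\p_c=g\alpha\left[1+\tfrac16(g^2-\chi^2)\alpha u\right],\qquad p_d=\tfrac12g\chi\alpha^2\left[1+\tfrac1{12}(g^2-\chi^2)\alpha u\right].\end{gathered}\tag{12}$$

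## III. Higher order intermodal entanglement

Let $\rho$ be the reduced state of two modes $i,j$ and $\rho^\Gamma$ its partial transpose. The negativity $\mathcal N$ is the sum of the moduli of the negative eigenvalues of $\rho^\Gamma$. The pair is entangled if

$$\operatorname{Tr}(\rho^\Gamma f^\dagger f)<0\tag{13}$$

for some polynomial $f$ in $i,j,i^\dagger,j^\dagger$ [4]. The two HZ criteria correspond to $f=c_1+c_2i^nj^m$ and $f=c_1i^n+c_2j^m$. We distinguish two kinds of behavior as $t\to0^+$.

- A pair has a **power-law onset** if $\operatorname{Tr}(\rho^\Gamma f_t^\dagger f_t)\le-ct^k$ for some $c,k>0$ and all small $t>0$. Here $f_t$ is a polynomial in the annihilation operators with bounded degree and bounded coefficients.
- A pair is **flat** if $\mathcal N=O(t^k)$ for every $k$, and for each $k$ there is an interval $0<t<t_k$ on which (13) fails for all $f$ of degree at most $k$.

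Let $\Pi_m$ project on $n_i,n_j\le m$ in a frame where both modes start in vacuum. Each order in $t$ adds at most two quanta, so

$$\rho-\Pi_m\rho\Pi_m=O(t^{m/2}).\tag{14}$$

This bound holds for the sum of the moduli of the Fock matrix elements, with any polynomial weight. It therefore survives partial transposition. Taking $m>2k$ and using the boundedness of $\Pi_mf_t^\dagger f_t\Pi_m$, we see that a power-law onset implies $\mathcal N\ge c't^k$.

A power-law onset also survives output losses with any nonzero transmissivities, since these only rescale normally ordered moments.

### A. Higher order two mode entanglement

We use three forms of (13). The first is the lowest HZ criterion in a displaced frame,

$$|\langle\varphi|ij|\varphi\rangle|>\|i\varphi\|\,\|j\varphi\|.\tag{I}$$

For the other two, suppose that $\nu_i,\nu_j>0$ and define the formal power series

$$\mathcal K_t(z,w,\bar z,\bar w)=\left\|\exp(zt^{-\nu_i}i+wt^{-\nu_j}j)\varphi\right\|^2 .$$

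Partial transposition exchanges $w$ and $\bar w$. For $f$ a polynomial in $i,j$, the left side of (13) is thus a quadratic form in the coefficients of $\mathcal K_t$, with $(z,\bar w)$ as the holomorphic variables. The exponential shifts the Bargmann variables, so (5) gives

$$\mathcal K_t=\|\Phi_0+t\Phi_1+t^2\Phi_2\|^2+t^2\sum_{l:\,\nu_l=1}\|\partial_l\Phi_0\|^2+O(t^3).\tag{15}$$

Here $z_i=z$, $z_j=w$, the other variables of positive weight are zero, and the norm refers to the modes of weight zero.

Put $L=\ln\mathcal K_0$. The pair has a power-law onset if, at some point,

$$|L_{zw}|^2>L_{z\bar z}L_{w\bar w}.\tag{II}$$

Indeed, (II) makes the limiting quadratic form negative on a combination of the value and the first derivatives at that point. Truncating the Taylor series about the origin replaces this combination by a fixed polynomial test with a negative limit. Related local forms of the partial transposition test appear in [13].

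The truncation converges in every application below. Either $\mathcal K_0$ is entire, or one coordinate of the point is zero and the required coefficients are entire in the other.

When the two sides of (II) are equal, write $\mathcal K_t=\mathcal K^{(0)}[1+t^kG+o(t^k)]$. Suppose that $V$ is a vector field in $(z,\bar w)$ such that $V\ln\mathcal K^{(0)}$ depends only on $(z,\bar w)$. Both $V$ and $\mathcal K^{(0)}$ may depend continuously on $t$. The operator $D=V-V\ln\mathcal K^{(0)}$ annihilates $\mathcal K^{(0)}$ and maps polynomial tests to polynomial tests. Moreover,

$$D\bar D\mathcal K_t=t^k\mathcal K^{(0)}V\bar VG+o(t^k).$$

The same truncation therefore gives a power-law onset if, at some point,

$$V\bar VG<0.\tag{III}$$

**Theorem.** *Let $\alpha\neq0$ and $g,\chi>0$, with arbitrary detunings. The six pairs behave as follows.*

| Pair | Power-law onset if and only if | Otherwise |
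|---|---|---|
| $bc$, $bd$ | always | |
| $ac$, $ad$ | the process is seeded | separable at all times |
| $ab$ | it is seeded and $g\lvert\beta\rvert\ge2\chi\lvert\delta\rvert$ | flat if seeded; separable at all times if spontaneous |
| $cd$ | $\delta\ne0$ or $(g^2+\chi^2)\lvert\gamma\rvert^2\ge3g^2\lvert\alpha\rvert^2$ | flat |

*Proof.* **1. Pump pairs in the spontaneous process.** Here $M=0$, so any two of $n_b,n_c,n_d$ determine the third. Tracing out two of these modes leaves $\rho_{aj}=\sum_n\rho_n\otimes|n\rangle\langle n|$ with $\rho_n\geq0$. This state is separable.

**2. Pairs decided by (I).** By (4), $\|d\varphi\|=O(t^2)$ and the other three norms are $O(t)$. If $\delta=0$, then also $\|a\varphi\|=O(t^2)$. The coefficients displayed in (4) now give a power-law onset for:

- $bc$ and $bd$ in every case;
- $ac$ and $ad$ when $\delta\ne0$;
- $cd$ when $\gamma\delta\ne0$;
- $ab$ when $\delta=0$ and $\beta\ne0$.

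If $\delta=0$ and $\gamma\neq0$, Eq. (7) shows that $\langle ac\rangle$ and $\langle ad\rangle$ have exact orders $t^2$ and $t^3$. The right sides of (I) are $O(t^3)$ and $O(t^4)$, so these two pairs also have a power-law onset.

**3. The two thresholds.** For $ab$ with $\delta\ne0$, and for $cd$ with $\delta=0$, Eqs. (6) and (7) take the common form

$$\ln\Phi_0=\zeta(\xi+\eta)+\sigma\xi\eta+\sigma'\eta^2,\qquad L=|\xi+\eta|^2+2\operatorname{Re}(\sigma\xi\eta+\sigma'\eta^2).\tag{16}$$

The value of $\sigma'$ plays no role, and the other quantities are:

| Pair | $\xi$ | $\eta$ | $\zeta$ | $\sigma$ |
|---|---|---|---|---|
| $ab$ | $g\alpha z_b$ | $-\chi\delta z_a$ | $z_c$ | $g\beta/(2\chi\delta)$ |
| $cd$ | $g\alpha z_c$ | $\frac12g\chi\alpha^2z_d$ | $z_b$ | $-\Omega^2\gamma^2/(3g^2\alpha^2)$ |

Criterion (II) holds if $|\sigma|>1$. The Appendix verifies (III) for $|\sigma|=1$.

Now let $|\sigma|<1$. After partial transposition,

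$$\mathcal K_0^\Gamma=\left|e^{\xi\eta+\bar\sigma'\eta^2}\right|^2\exp\left(|\xi|^2+|\eta|^2+\sigma\xi\bar\eta+\bar\sigma\bar\xi\eta\right).$$

The Hermitian form in the last exponent is positive definite. Hence its exponential has a positive definite coefficient matrix up to any total degree. The prefactor acts on that matrix by a unitriangular congruence. Every finite principal submatrix of the coefficients of $\mathcal K_0^\Gamma$ is therefore positive definite.

Put $T=t^{\nu_in_i+\nu_jn_j}$. By (5), $T^{-1}\Pi_m\rho^\Gamma\Pi_mT^{-1}$ converges to such a submatrix, rescaled by factorials. Thus, for each $m$ and all sufficiently small $t$,

$$\Pi_m\rho^\Gamma\Pi_m\ge c_mT^2\Pi_m,\qquad c_m>0.$$

Together with (14), this gives $\mathcal N=O(t^{m/2})$ for every $m$.

Next let $f$ have degree at most $k$ and a coefficient vector of unit norm. Such a polynomial is determined by its action on the Fock states with $n_i,n_j\le k$. Hence $\sum_{n_i,n_j\le k}\|f|n_i,n_j\rangle\|^2$ is bounded below, uniformly in $f$. For $m\ge k$ it follows that

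$$\operatorname{Tr}(\rho^\Gamma f^\dagger f)\ge c\,t^{2k(\nu_i+\nu_j)}-O(t^{m/2}).$$

This is positive at small $t$ once $m>4k(\nu_i+\nu_j)$. Displacements preserve the degree of $f$, so the pair is flat.

**4. The pair $cd$ with $\gamma=0$ and $\delta\ne0$.** By (8), criterion (II) at $z_d=0$ reads

$$|\langle\mathbf F,(v\mathbf F')'\rangle|>|v|\,\|\mathbf F'\|^2.\tag{17}$$

Take $\theta=(1+\ell)\alpha$ with $\ell\to+\infty$. Then $v=-\alpha(2\ell-1)/6$ and

$$\mathbf F=\left(-\ell\alpha,\,-\tfrac12\kappa\alpha^2\ell^2+O(1)\right),\quad\mathbf F'=(-1,\,-\kappa\alpha\ell),\quad(v\mathbf F')'=\left(\tfrac13,\,\tfrac16\kappa\alpha(4\ell-1)\right).$$

Up to $O(\ell)$, the left and right sides of (17) equal $|\kappa|^2|\alpha|^3\ell^2/12$ times $4\ell-1$ and $4\ell-2$, respectively. Thus (17) holds for large $\ell$, whatever the value of $\beta$.

**5. Pump pairs with a single seed.** Three cases remain. In each, (10) and (12) give

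$$\mathcal K_0=|q|^{-2}e^{|F|^2},\qquad F=F_0(1-\lambda u)+z(1-\lambda'u)+O(u^2),$$

where $z$ is a nonzero multiple of the variable of the second mode.

| Pair | Only seed, $F_0$ | $\lambda/\alpha$ | $\lambda'/\alpha$ |
|---|---|---|---|
| $ab$ | $\gamma$ | $(g^2+\chi^2)/2$ | $(2g^2+\chi^2)/6$ |
| $ac$ | $\beta$ | $g^2/2$ | $(2g^2+\chi^2)/6$ |
| $ad$ | $\beta$ | $g^2/2$ | $(5g^2+\chi^2)/12$ |

At $u=0$, criterion (II) reads

$$|\lambda'|\,|F_0+z|>|\lambda F_0+\lambda'z|.\tag{18}$$

For $z=-\lambda F_0/\lambda'$ the right side vanishes and the left side is $|F_0||\lambda-\lambda'|$. This settles $ab$ for all couplings, and $ac$ and $ad$ for $g\ne\chi$. The Appendix verifies (III) for $g=\chi$, which completes the proof. ∎

Only $ab$ can be flat when $\delta\ne0$, and only $cd$ when $\delta=0$. Hence **every seeded input entangles at least five pairs**. The parameters of [6] are $g=\chi$ and $(|\alpha|,|\beta|,|\gamma|,|\delta|)=(10,8,0.01,1)$. For these, all six pairs are entangled simultaneously at short times, for every choice of phases.

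**Entanglement that requires higher orders.** At $z=0$, inequality (18) is strictly reversed when $|\lambda'|<|\lambda|$. At $\theta=\beta=0$, inequality (17) is strictly reversed, since its sides are $|\alpha|/3$ and $|\alpha|(1+|\kappa\alpha|^2)/2$.

In these cases the form (13) has a positive definite limit on the span of $1$, $t^{-\nu_i}i$ and $t^{-\nu_j}j$. Adjoining $i^\dagger$ and $j^\dagger$ adds a block that tends to the identity, and the cross terms tend to zero. Simon's condition is therefore satisfied at small $t$, so the covariance matrix is that of a separable Gaussian state [2]. The following pairs are thus entangled although no second moment criterion can show it:

- $ab$ with only a phonon seed;
- $cd$ with only an anti-Stokes seed;
- $ac$ and $ad$ with only a Stokes seed, when $g>\chi$.

**The spontaneous process.** Here the mean fields of $b,c,d$ vanish. For $j=c,d$ and every $n\ge1$, Eqs. (6) and (7) give

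$$\frac{|\langle b^nj^n\rangle|^2}{\langle b^{\dagger n}b^n\rangle\langle j^{\dagger n}j^n\rangle}=|g\alpha t|^{-2n}[1+O(t)].$$

The second HZ criterion therefore detects both pairs at every order $(n,n)$, as it does for a classical pump. For $n\ge2$ the violation lies beyond the second order accuracy of [6].

**Arbitrary times.** With only a Stokes seed, **the pair $ab$ is entangled at every $t\ne0$**. In this case $M\le0$, so the component of $\psi$ with $n_b=0$ has the form $|e\rangle_a|0,0,0\rangle$ with $e\ne0$. For any pump vector $x\perp e$, the diagonal entry $\langle x,0|\rho^\Gamma|x,0\rangle$ vanishes. If $\rho^\Gamma\ge0$, its whole row vanishes, and so

$$0=\langle x,n|\rho|e,0\rangle=\|e\|^2\langle x,n,0,0|\psi\rangle\quad\text{for all }n.$$

All the pump vectors $\langle n,0,0|\psi\rangle$ would then be proportional to $e$. However, $|0,n,0,0\rangle$ is stationary, and $|1,n,0,0\rangle$ forms a closed two-level system with $|0,n+1,1,0\rangle$. Hence

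$$\left|\frac{\langle1,n,0,0|\psi\rangle}{\langle0,n,0,0|\psi\rangle}\right|^2=|\alpha|^2\left[1-\frac{g^2(n+1)}{E_n^2}\sin^2E_nt\right],\qquad E_n^2=g^2(n+1)+\tfrac14\Delta_1^2 .$$

Since $E_n\to\infty$ and $E_{n+1}-E_n\to0$, this ratio has both $0$ and $|\alpha|^2$ as limit points. It cannot be independent of $n$, so $\rho^\Gamma$ is not positive.

### B. Three mode entanglement

In a seeded process, any three modes contain at least two pairs with a power-law onset. Every bipartition of the three modes separates one of these pairs, and tracing out a mode preserves positivity of the partial transpose. Thus, at all small $t>0$, each of the four three-mode states is entangled across each of its bipartitions. The three-mode inequality used in [6] excludes only full separability, and was applied there to $abc$.

### C. Four mode entanglement

The same argument covers all seven bipartitions of the four modes in a seeded process. In the spontaneous process, every bipartition except $a|bcd$ separates $b$ from $c$ or $d$. The state is not a product across $a|bcd$ either, because $p_c/q$ in (10) depends on $u$. As the four-mode state is pure, it is genuinely four-partite entangled at all small $t>0$ whenever $\alpha\neq0$.

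## IV. Conclusions

We have obtained necessary and sufficient conditions for the short time detection of two-mode entanglement in the Raman process by partial transposition criteria of any finite order. The conditions involve only the presence of the seeds and two inequalities,

$$g|\beta|\ge2\chi|\delta|,\qquad(g^2+\chi^2)|\gamma|^2\ge3g^2|\alpha|^2,$$

and they do not depend on phases or detunings. The pairs left undecided by earlier calculations fall into three classes: entangled with a power-law onset, flat, and exactly separable.

The length of the short time interval depends on the parameters and has not been estimated. We have not decided whether a flat pair is separable or carries entanglement beyond all orders of perturbation theory. Thermal phonons and damping during the interaction lie outside the model. The weight expansion (5) applies to other polynomial bosonic Hamiltonians with a positive conserved number.

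## Appendix A: The borderline cases

Write $\mathcal M_0(z,x)$ for the normally ordered symbol of $\mathcal M_0$, with $x_j$ in place of $\partial_j$, and let $e^W$ be the solution it generates. The first order Dyson term of a perturbation $h(z,x)$ is $Pe^W$, where $P(0)=0$ and

$$\partial_tP=\sum_j\frac{\partial\mathcal M_0}{\partial x_j}(z,\nabla W)\,\partial_jP+h(z,\nabla W)+(\text{terms with second derivatives}).$$

In the cases below, the last terms have polynomial degree lower by two. The method of characteristics then gives the part of highest degree:

$$P_{\rm top}=\int_0^1h(z(s),x(s))\,ds,\qquad\dot z=-\frac{\partial\mathcal M_0}{\partial x},\quad\dot x=\frac{\partial\mathcal M_0}{\partial z}.\tag{A1}$$

Here $z(1)=z$, and $x(0)$ is the initial coherent amplitude in the chosen frame.

### 1. Equality in the thresholds

In cases (i) and (ii), the terms of excess one are quadratic, apart from

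$$h=g(x_az_bz_c-z_ax_bx_c)+\chi(x_ax_cz_d-z_az_cx_d).$$

Thus $P_{\rm top}$ is a cubic form $C(\xi,\eta,\zeta)$. The inner product with $\Phi_0$ replaces $\zeta$ by $\bar\xi+\bar\eta$. By (15), $\mathcal K_t=\mathcal K_0[1+tG+O(t^2)]$, where $G=2\operatorname{Re}C(\xi,\eta,\bar\xi+\bar\eta)$ up to terms of degree at most two.

For $|\sigma|=1$, the field $V=\partial_\xi-\sigma\partial_{\bar\eta}$ is admissible in (III), and

$$V\bar VG=2\operatorname{Re}\Lambda+\text{const},\qquad\Lambda=C_{\xi\zeta}+C_{\eta\zeta}-\bar\sigma C_{\xi\eta}-\sigma C_{\zeta\zeta}.$$

At $\eta=0$ we have $\Lambda=\Lambda_1\xi+\Lambda_2\bar\xi$. Criterion (III) follows if $\Lambda_1+\bar\Lambda_2\ne0$, and $C$ is needed only to first order in $\eta$.

*Pair $ab$.* Here $z_d=0$, and $z_a,z_b$ are constant. The other characteristics are $z_c(s)=\zeta+Y(1-s)$ and

$$x_a=-\chi\delta I-\tfrac12g\beta Xs^2,\quad x_b=g\alpha I,\quad x_c=Xs,\quad x_d=\tfrac12\chi\alpha Xs^2,$$

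where $I(s)=\int_0^sz_c$, $X=\xi+\eta$ and $Y=2\sigma\eta$. Put $\mu=\chi\delta/\alpha$ and $\tau=(2g^2+\chi^2)\alpha/(6\chi\delta)$. Then (A1) gives

$$C=-\tfrac12\mu\xi\zeta^2-\tfrac13\sigma\mu\xi^2\zeta+(\tau-\tfrac43\sigma\mu)\xi\eta\zeta-\tfrac16\sigma^2\mu\xi^2\eta+O(\eta^2).$$

Hence $\Lambda_1=\tau-\frac23\sigma\mu$ and $\Lambda_2=\frac13\mu-\bar\sigma\tau$, so that

$$\Lambda_1+\bar\Lambda_2=(\tau+\tfrac13\bar\mu)-\sigma(\bar\tau+\tfrac23\mu).$$

Since $\tau\mu>0$, the two brackets have moduli $|\tau|+\frac13|\mu|$ and $|\tau|+\frac23|\mu|$. They cannot cancel.

*Pair $cd$.* Write $z=z_c(1)$ and $w=z_d$, with $z_a(1)=0$. The characteristics are

$$\begin{gathered}z_a=\chi\gamma w(1-s),\quad z_b=\zeta-\tfrac12g\chi\gamma^2w(1-s)^2,\quad z_c=z+\chi\alpha w(1-s),\\x_a=-\tfrac12\Omega^2\alpha\gamma zs^2-\chi\alpha^2\gamma w\left[\tfrac12\Omega^2s^2-\tfrac16(g^2+2\chi^2)s^3\right].\end{gathered}$$

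The remaining ones are needed only at $w=0$:

$$x_b=g\alpha zs,\qquad x_c=g\alpha\zeta s,\qquad x_d=\tfrac12g\chi\alpha^2\zeta s^2-\tfrac16\chi\Omega^2\alpha\gamma^2zs^3 .$$

Put $\varrho=\gamma/(g\alpha)$ and $U=(9g^2+7\chi^2)/12$. Then

$$C=-\tfrac16\Omega^2\varrho\,\xi^2\zeta-U\varrho\,\xi\eta\zeta+\tfrac1{60}\Omega^4\varrho^3\xi^2\eta+O(\eta^2).$$

Using $\Omega^2\varrho^2=-3\sigma$, we obtain $\Lambda_1=-(U+\frac7{30}\Omega^2)\varrho$ and $\Lambda_2=\bar\sigma U\varrho$. Thus $|\Lambda_1|>|\Lambda_2|$, as required.

### 2. A Stokes seed alone with $g=\chi$

Choose the unit of time so that $g=\chi=1$. Consider the pair $aj$, with $j=c$ or $d$. We retain the detunings in (11) and use the scaled variables of (5). Put $y=\beta+p_j|_{u=0}\,z_j$ and take

$$\mathcal K^{(0)}=|q|^{-2}e^{|y/q|^2},\qquad V=q\partial_q+\bar y\partial_{\bar y}.$$

As $t\to0$ we have $q\to1+\alpha u/2$, so $q$ can replace $u$ as a coordinate. Also $V\ln\mathcal K^{(0)}=-1$. We evaluate (III) at $u=0$.

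*Unequal detunings.* From (11),

$$\partial_u\dot p_c(t)\big|_{u=0}=\alpha\int_0^t\left[e^{i\Delta_1(t-s)}-e^{i\Delta_2(t-s)}\right]p_c(s)\big|_{u=0}\,ds .$$

In scaled variables this gives $p_j=p_j|_{u=0}[1+t\epsilon_ju+O(tu^2)+O(t^2)]$, with

$$\epsilon_c=\tfrac{i}{24}\alpha(\Delta_1-\Delta_2),\qquad\epsilon_d=\tfrac{i}{60}\alpha(\Delta_1-\Delta_2).$$

All other corrections in (15) are $O(t^2)$. At order $t$ we therefore have $G=2\operatorname{Re}[\epsilon_ju(y-\beta)\bar y/|q|^2+O(u^2)]$, and

$$V\bar VG=4\operatorname{Re}(\epsilon_j\beta\bar y/\alpha).$$

This takes negative values.

*Equal detunings.* Now $\alpha q-up_d$ is constant in time, so $p_c$ and $p_d$ do not depend on $u$. The first correction has order $t^2$. With $F=y/q$, Eq. (15) gives

$$G=2\operatorname{Re}P\big|_{z_b=\bar F}+|p_c/q|^2(1+|F|^2),$$

where $P$ comes from the terms of (9) that contain $a$ or $\bar\alpha$.

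By conservation of $M$, $P$ is a sum over $m=0,1,2$ of $z_b^m$ times a form of degree $m$ in $(\beta,z_c,z_d)$. Its coefficients depend on $u$. Counting $\beta$ as having degree one, the part $m=2$ follows from (A1) with $h=x_a(z_bz_c+z_dx_c)$.

Put $A=\alpha z_b/q$ and $B=\alpha z_d-uF$, where $z_b,z_c,z_d$ denote the values at $s=1$. The characteristics are

$$\begin{gathered}z_c(s)=z_c+B(1-s),\quad z_b(s)=\frac A\alpha\left(1+\tfrac12\alpha us^2\right),\quad z_d(s)=\frac{B+ux_b}{\alpha},\\x_b=\beta+\alpha\int_0^sz_c(s')\,ds',\quad x_c=As,\quad x_d=\tfrac12\alpha As^2,\quad x_a=-\tfrac12As^2x_b,\end{gathered}$$

with $x_b(1)=F$. Writing $J=s^2x_b/2$, we have $h=-(A^2/\alpha)J(z_c+B+u\dot J)$. Hence

$$P_{\rm top}=-\frac{z_b^2}{q^2}\left[\alpha(z_c+B)\left(\frac\beta6+\frac{\alpha z_c}8+\frac{3\alpha B}{40}\right)+\frac{\alpha uF^2}8\right].$$

For $ac$, substitute $\alpha z_c=y-\beta$ and $\alpha B=-2(q-1)y/q$. For $ad$, substitute $z_c=0$ and $\alpha B=2(y/q-\beta)$. The coefficient $R(q)$ of $z_b^2\beta y$ is then

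$$R=\frac{q+4}{60q^3}\quad(ac),\qquad R=\frac4{15q^3}\quad(ad).$$

After the replacement $z_b\to\bar y/\bar q$, the term $z_b^2y^2$ is annihilated by $\bar V$. The only contribution of degree above two in $(y,\bar y)$ thus comes from $R$:

$$V\bar VG=-2[2R(1)+R'(1)]\operatorname{Re}(\beta y\bar y^2)+O(|y|^2)\qquad(|y|\to\infty).$$

The bracket equals $-1/15$ for $ac$ and $-4/15$ for $ad$. Since $\beta\ne0$, criterion (III) holds for large $|y|$ with a suitable phase.

## References

[1] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[2] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).

[3] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).

[4] E. Shchukin and W. Vogel, Phys. Rev. Lett. **95**, 230502 (2005).

[5] B. Sen, S. K. Giri, S. Mandal, C. H. R. Ooi and A. Pathak, Phys. Rev. A **87**, 022325 (2013).

[6] S. K. Giri, B. Sen, A. Pathak and P. C. Jana, *Higher order two-mode and multi-mode entanglement in Raman processes*, arXiv:1508.06949.

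[7] A. Pathak, J. Křepelka and J. Peřina, *Relation between squeezing of vacuum fluctuations, quantum entanglement and sub-shot noise in Raman scattering*, arXiv:1210.3779.

[8] K. Thapliyal and J. Peřina, *Nonclassicality in off-resonant Raman process*, arXiv:1812.08264.

[9] K. Thapliyal and J. Peřina Jr., *Ideal pairing of the Stokes and anti-Stokes photons in the Raman process*, arXiv:2102.09450.

[10] F. Schlawin, *Entanglement and optical nonreciprocity in spontaneous Raman scattering*, arXiv:2607.12676.

[11] W. Xing and T. C. Ralph, *Analytic solutions to fully quantized parametric amplification*, arXiv:2610.39387.

[12] A. Agustí, C. W. S. Chang, F. Quijandría, G. Johansson, C. M. Wilson and C. Sabín, *Tripartite genuine non-Gaussian entanglement in three-mode spontaneous parametric downconversion*, arXiv:2001.07050.

[13] E. Callus, M. Gärttner and T. Haas, *Revealing entanglement through local features of phase-space distributions*, arXiv:2602.21688.
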